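\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UFl}{\overline{\mathrm{Fl}}}
\newcommand{\B}{\mathrm{B}}

\title[Stable cohomology of unordered flag manifolds]{Stable cohomology of unordered flag manifolds via the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 55N91, 55R40, 20J06.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guerra and Jana that describes the stable cohomology rings of the complex and real unordered flag manifolds. The main step applies the splitting principle to a torus that fixes a smaller unordered flag manifold pointwise. In the complex case it works over any commutative ring, and so extends the theorem to integral cohomology. We also derive their pullback formulas for characteristic classes from the additivity of the Dickson polynomial.
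\end{abstract}

\maketitle

\section{Introduction}

A \textit{complete flag} in $\C^n$ or $\R^n$ is a maximal chain of linear subspaces. Taking successive orthogonal complements turns it into an ordered $n$-tuple of mutually orthogonal lines, and the symmetric group $\Sigma_n$ acts by reordering these lines.

\begin{definition}
The \textit{unordered flag manifold} $\UFl_n(\C)$ (or $\UFl_n(\R)$) is the space of sets of $n$ mutually orthogonal lines in $\C^n$ (or $\R^n$).
\end{definition}

We write $G(n)$ for $U(n)$ (or $O(n)$), $T(n)$ for its diagonal subgroup, and $N(n)=T(n)\rtimes\Sigma_n$ for the group of monomial matrices in $G(n)$. Thus $\UFl_n=G(n)/N(n)$, and there is a fiber sequence
\[
\UFl_n\xrightarrow{\ j_n\ }BN(n)\xrightarrow{\ f_n\ }BG(n).
\]
In the real case $N(n)$ is the hyperoctahedral group $\B_n$, and also $\UFl_n(\R)=SO(n)/\B_n^+$, where $\B_n^+=\B_n\cap SO(n)$. Adding the last coordinate axis embeds $\UFl_n$ in $\UFl_{n+1}$. We denote the union by $\UFl_\infty$ and the limiting maps by $j$ and $f$.

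Guerra--Jana--Maiti \cite{GJM} computed the mod $2$ cohomology of some of these manifolds in low orders, with an application to Auerbach bases. Guerra--Jana \cite{GJ} then proved homological stability and determined the stable cohomology over every field. Their main result is the isomorphism of algebras
\begin{equation}\label{eq:main}
H^*(\UFl_\infty(\C);\F_p)\cong\frac{H^*(BN(\infty);\F_p)}{(f^*(c_1),f^*(c_2),\dots)},
\end{equation}
in which the pullbacks of the Chern classes form a regular sequence and are given by a closed formula. They also prove real analogs. Their argument filters the Hopf monomial basis of \cite{GuSS} by a rank function, computes the associated graded algebra, deduces regularity, and runs a Serre spectral sequence. The closed formula rests on Kochman's computation of Dyer--Lashof operations and on an analysis of primitives. The real mod $2$ case uses the cohomology of $\B_n^+$ as well. We know of no other proof in the literature.

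In this paper we show that \eqref{eq:main} is a formal consequence of homological stability, and requires no calculation in $H^*(BN(\infty))$. The torus $T(n)$ of the last $n$ coordinates fixes $\UFl_m\subset\UFl_{m+n}$ pointwise. By stability, in a range of dimensions,
\[
H^*_{T(n)}(\UFl_{m+n})\cong H^*(\UFl_m)[x_1,\dots,x_n].
\]
The splitting principle lets us replace $T(n)$ by $U(n)$, and the $x_i$ by their elementary symmetric functions. In a range, the left-hand side then becomes $H^*(BN(m+n))$. Hence $H^*(BN(\infty))$ is a polynomial ring on the Chern classes over $H^*(\UFl_\infty(\C))$, with any coefficients, and \eqref{eq:main} follows.

Several ingredients have precedents. Such a splitting is suggested by Segal's theorem \cite{Segal} that $BU$ is a factor of $Q(\C P^\infty)$, which we do not use. Producing regular sequences from a subgroup that acts trivially is an idea familiar from Duflot's work on depth \cite{Duflot}. Over a field, regularity can also be obtained by a standard argument from the Milnor--Moore theorem \cite{MM}, and we take that route for real flags at odd primes. Our proof of the pullback formula follows Quillen's method of detection \cite{Quillen}. Related formulas appear in \cite{FM} for direct image bundles and in \cite{GiSS} for permutation representations.

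The sections are arranged as follows:
\begin{itemize}
\item In Section 2, we state what we need about the groups $N(n)$. Only their classical homological stability, Theorem~\ref{thm:nakaoka}, enters the proof of \eqref{eq:main}. The rest serves to express the answer in the notation of \cite{GJ}.
\item In Section 3, we prove stability with an explicit range (Proposition~\ref{prop:stability}). In the complex case we prove the pullback formula (Theorem~\ref{thm:pullback}) and the splitting (Theorem~\ref{thm:splitting}), from which the main theorem follows (Corollary~\ref{cor:main}). The real case is treated in Theorems~\ref{thm:real2} and~\ref{thm:realp}. The pullback formulas are proved for finite $n$, which is the form used by the unstable algorithm of \cite[\S5]{GJ}. We do not revisit the low-order examples of \cite[\S6]{GJ}.
\end{itemize}

\textbf{Convention.} Throughout, $p$ is a prime, $R$ is a commutative ring, and $Z_{hG}=EG\times_GZ$. Statements over $\F_p$ or $\Q$ pass to all fields by extension of scalars. A map is \textit{$r$-acyclic} if its relative integral homology vanishes in dimensions $\le r$. This can be tested with field coefficients, is preserved by composition, and implies that the map is an isomorphism on $H^q(-;R)$ for $q<r$. No result of \cite{GJ} is used in the proofs.

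\tableofcontents

\section{Recollection of the cohomology of monomial groups}

The space $BN(n)$ is the extended power $(BG(1)^n)_{h\Sigma_n}$. The following is classical.

\begin{theorem}[{see \cite[Theorem I.4.1]{CLM}}]\label{thm:nakaoka}
The map $BN(n)\to BN(n+1)$ is $\lfloor n/2\rfloor$-acyclic.
\end{theorem}

Indeed, by the cited theorem $\bigoplus_nH_*(BN(n);\F_p)$ is a free graded commutative algebra. One generator is the class of a point of $BN(1)$, and every other lies in some $H_q(BN(l);\F_p)$ with $q\ge l/2$. Stabilization is multiplication by the first generator, so it is injective with cokernel in dimensions $\ge(n+1)/2$. The integral statement follows because the homology groups are finitely generated.

In the rest of this section, coefficients are in $\F_p$. We recall some notation from \cite{GiSS,Guerra,GuSS}. Classes in $H^*(BN(n))$ are said to lie in \textit{component} $n$, and $1_n$ is the unit of this ring. The \textit{transfer product} $y\odot z$ is the transfer of $y\times z$ from $N(m)\times N(n)$ to $N(m+n)$. If $y\in H^*(BN(l))$ restricts to zero on $N(l-1)$, then the classes $y\odot1_{n-l}$ are compatible as $n$ grows, by the double coset formula. They define a class $y\odot1_\infty\in H^*(BN(\infty))$.

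\begin{definition}
A family of classes $u_n\in H^*(BN(n))$, $n\ge0$, is \textit{grouplike} if $u_0=1_0$ and $u_{m+n}$ restricts to $u_m\times u_n$ on $N(m)\times N(n)$. The classes may be inhomogeneous, but for odd $p$ their terms must have even dimension.
\end{definition}

By the double coset formula, if $u$ and $v$ are grouplike then so is the family $(u\odot v)_n=\sum_iu_i\odot v_{n-i}$. Besides $(1_n)$, we use two kinds of families.
\begin{itemize}
\item Let $c\in H^2(BU(1))$, and for $p=2$ let $w\in H^1(BO(1))$, be the Euler class of the universal line bundle. Their external Steenrod powers in component $n$ are denoted $c_{[n]}$ and $w_{[n]}$. The external power of the Thom class of the line bundle is the Thom class of the vector bundle classified by $f_n$, as one sees on a fiber. Restriction to the zero section gives
\begin{equation}\label{eq:euler}
c_{[n]}=f_n^*(c_n),\qquad w_{[n]}=f_n^*(w_n).
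\end{equation}
In particular, these families are grouplike. The classes $c_{[n]}$ are defined in the same way over $\Q$.
\item For $i,l\ge1$ there are classes $\gamma_{i,l}\in H^*(B\Sigma_{lp^i})$, which we pull back to $BN(lp^i)$. Their dimension is $l(2^i-1)$ if $p=2$ and $2l(p^i-1)$ if $p>2$. We put $\gamma_{i,0}=1_0$.
\end{itemize}

Let $V_k=(\Z/p)^k\subset\Sigma_{p^k}$ act on itself by translation. Let $W_k$ be $H^1(BV_k)$ if $p=2$, and the image of $H^1(BV_k)$ under the Bockstein if $p>2$. We need only the coproduct of the $\gamma_{i,l}$ and the fact that they restrict to Dickson invariants.

\begin{theorem}[\cite{GiSS} for $p=2$, \cite{Guerra} for $p>2$]\label{thm:gamma}
For each $i$, the family equal to $\gamma_{i,l}$ in component $lp^i$, and to zero in the other components, is grouplike. Moreover,
\[
1+\sum_{i=1}^k\gamma_{i,p^{k-i}}\big|_{V_k}=\prod_{v\in W_k}(1+v).
\]
\end{theorem}

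For odd $p$, this identity also records the sign convention for the $\gamma_{i,l}$. For $k\ge0$, let $\widetilde V_k=G(1)\times V_k\subset N(p^k)$, where $G(1)$ is the group of scalar matrices.

\begin{lemma}\label{lem:detection}
\leavevmode
\begin{enumerate}
\item Two grouplike families that agree on every $\widetilde V_k$ are equal.
\item If $y$ and $z$ lie in components $i$ and $p^k-i$, with $0<i<p^k$, then $y\odot z$ restricts to zero on $\widetilde V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a subgroup of $N(n)$ \textit{small} if it is conjugate to a subgroup of a block product $\widetilde V_{k_1}\times\dots\times\widetilde V_{k_r}$ with $\sum p^{k_i}=n$. The two families agree on small subgroups, so it suffices to show that these detect $H^*(BN(n))$.

Let $P_0=G(1)$ and $P_{k+1}=P_k\wr\Z/p\subset N(p^{k+1})$. Quillen \cite[\S3]{Quillen} shows that restriction
\[
H^*((Y^p)_{h\Z/p})\longrightarrow H^*(Y^p)\oplus H^*(Y\times B\Z/p)
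\]
is injective, and we apply this to $Y=BP_k$. If $K\subset N(p^k)$ is small, then $K^p\subset N(p^{k+1})$ is small. So is $K\times\Z/p$, with $K$ embedded diagonally, as one sees by raising each $k_i$ by one. By induction and the K\"unneth theorem, small subgroups detect the cohomology of each $P_k$ and of any product of these groups. The preimage in $N(n)$ of a Sylow $p$-subgroup of $\Sigma_n$ is such a product, and its index is prime to $p$.

(2) Since $V_k$ is transitive, it preserves no subset of size $i$. By the double coset formula, the restriction of $y\odot z$ is a sum of transfers from subgroups $G(1)\times V'$ with $V'\subsetneq V_k$. Such a subgroup is a direct factor of $\widetilde V_k$, so each of its cohomology classes is a restriction. Restriction followed by transfer is multiplication by the index, which is zero mod $p$.
\end{proof}

The last result we recall is used only to name generators of the stable cohomology. A \textit{decorated gathered block} of width $l$ is a class $b=b_0\cdot c_{[l]}^a$ with $a\ge0$. Here $b_0\in H^*(B\Sigma_l)$ is either $1_l$ or a nontrivial cup monomial in the Hopf ring generators of \cite{GiSS,Guerra}. In the second case $b_0$ restricts to zero on $\Sigma_{l-1}$, and $b$ is said to have \textit{rank zero}. We call $b$ \textit{basic} if $b\ne1_l$, the width $l$ is a power of $p$, and $b_0$ and $c^a$ are not both $p$-th powers. In the real case we take $p=2$ and replace $c$ by $w$.

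\begin{theorem}[{\cite[Theorem 6.8]{GuSS}}]\label{thm:blocks}
The classes $b\odot1_\infty$ with $b$ basic generate the algebra $H^*(BN(\infty);\F_p)$. For $p=2$ they are polynomial generators.
\end{theorem}

\section{Stable cohomology of unordered flag manifolds}

The groups $\B_n^+$ and $\B_n$ both map onto $\Sigma_n$ with kernel a $2$-group. Hence, for a field $\F$ of characteristic different from $2$,
\begin{equation}\label{eq:away}
H^*(B\Sigma_n;\F)\cong H^*(B\B_n;\F)\cong H^*(B\B_n^+;\F).
\end{equation}
As in \cite{GJ}, we deduce stability for $\UFl_n$ from stability for $BN(n)$.

\begin{proposition}\label{prop:stability}
In both the complex and the real case, $\UFl_n\to\UFl_{n+1}$ is $\lfloor n/2\rfloor$-acyclic for $n\ge1$. In particular, $H^q(\UFl_\infty;R)\cong H^q(\UFl_n;R)$ for $n\ge2q+2$.
\end{proposition}

\begin{proof}
Factor the map as
\[
G(n)/N(n)\longrightarrow G(n+1)/N(n)\longrightarrow G(n+1)/N(n+1).
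\]
The first map is the inclusion of a fiber in a bundle over the sphere $G(n+1)/G(n)$. This sphere has dimension at least $n$, so the map is $(n-1)$-acyclic.

Up to homotopy, the second is a map of principal $G(n+1)$-bundles covering $BN(n)\to BN(n+1)$. Its relative homology over a field $\F$ is the abutment of a Serre spectral sequence with
\[
E^2_{s,t}=H_s\big(BN(n+1),BN(n);H_t(G(n+1);\F)\big).
\]
The monodromy factors through $\pi_0G(n+1)$. So the coefficients are constant in the complex case, and are an extension of two constant systems in the real case in characteristic $2$. In both cases $E^2_{s,t}=0$ for $s\le n/2$, by Theorem~\ref{thm:nakaoka}. In the remaining case, write the same map as $SO(n+1)/\B_n^+\to SO(n+1)/\B_{n+1}^+$. The fiber $SO(n+1)$ now gives constant coefficients, and we conclude by \eqref{eq:away} and Theorem~\ref{thm:nakaoka}.
\end{proof}

\subsection{The complex case}

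We first compute the pullback of the total Chern class $c_*=1+c_1+c_2+\cdots$. This makes the ideal in \eqref{eq:main} explicit, but is not needed to prove the isomorphism.

\begin{theorem}[Pullback formula]\label{thm:pullback}
Let $\epsilon=2$ if $p=2$ and $\epsilon=1$ if $p>2$. With coefficients in $\F_p$,
\[
f_n^*(c_*)=\sum_{\underline a}c_{[a_0]}\odot\Big(\bigodot_{i\ge1}\gamma_{i,a_i}^\epsilon\Big)\odot1_{n-\sum_{i\ge0}a_ip^i},
\]
where $\underline a=(a_0,a_1,\dots)$ runs over the sequences of nonnegative integers with $\sum a_ip^i\le n$. Over $\Q$, we have $f_n^*(c_k)=c_{[k]}\odot1_{n-k}$. The same formulas hold for $n=\infty$, with $\underline a$ running over all finitely supported sequences.
\end{theorem}

\begin{proof}
The left-hand side is grouplike by the Whitney sum formula. The right-hand side is a transfer product of grouplike families, finitely many of which contribute to each component. By Lemma~\ref{lem:detection}(1), it suffices to take $n=p^k$ and compare the two sides on $\widetilde V_k$.

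Consider the Dickson polynomial
\[
\phi(t)=\prod_{v\in W_k}(t+v^\epsilon).
\]
Its coefficients lie in the domain $\mathrm{Sym}(W_k)$, and its roots form an additive group. It is therefore additive, because $\phi(s+t)-\phi(s)-\phi(t)$ has degree less than $p^k$ in $t$ and vanishes at the $p^k$ roots.

The representation $\C^{p^k}$ of $\widetilde V_k$ is the standard character of $U(1)$ tensored with the regular representation of $V_k$. It is thus a sum of lines with first Chern classes $c+v^\epsilon$, for $v\in W_k$. Its top Chern class is $\phi(c)$, and its total Chern class is
\[
\phi(1+c)=\phi(1)+\phi(c)=\Big(1_{p^k}+\sum_{i=1}^k\gamma_{i,p^{k-i}}^\epsilon+c_{[p^k]}\Big)\Big|_{\widetilde V_k},
\]
by Theorem~\ref{thm:gamma} and \eqref{eq:euler}. These are exactly the terms of the claimed formula that have a single factor in positive component. All the other terms restrict to zero by Lemma~\ref{lem:detection}(2).

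Over $\Q$, restriction to $T(n)$ is injective, and both classes restrict to the $k$-th elementary symmetric polynomial. The case $n=\infty$ follows by taking $n$ large in each dimension.
\end{proof}

We now take coefficients in $R$. Write $H^*(BT(n))=R[x_1,\dots,x_n]$, and let $e_k$ be the $k$-th elementary symmetric polynomial in the $x_i$. Consider the composite
\[
\mu\colon\UFl_m\times BT(n)\longrightarrow BN(m)\times BN(n)\longrightarrow BN(m+n)
\]
given by $j_m$, the inclusion $T(n)\subset N(n)$, and block sum. It factors through $\UFl_m\times BN(n)$, and permutations act on $N(n)$ by inner automorphisms. Hence $\mu^*$ takes values in the ring of symmetric polynomials
\[
S=H^*(\UFl_m)[x_1,\dots,x_n]^{\Sigma_n}=H^*(\UFl_m)[e_1,\dots,e_n].
\]
Block sum commutes with stabilization in $m$ and in $n$, up to conjugation by a permutation matrix. In the limit we therefore obtain a homomorphism of graded algebras
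\[
\Phi\colon H^*(BN(\infty);R)\longrightarrow H^*(\UFl_\infty(\C);R)[e_1,e_2,\dots].
\]

\begin{theorem}\label{thm:splitting}
The map $\Phi$ is an isomorphism. It sends $f^*(c_k)$ to $e_k$, and the constant term of $\Phi(y)$ is $j^*(y)$.
\end{theorem}

\begin{proof}
Since $f_mj_m$ is null-homotopic, $f_{m+n}\mu$ classifies the sum of a trivial bundle and the $n$ universal line bundles. This gives $\Phi(f^*(c_k))=e_k$. Restriction to a point of $BT(n)$ gives the constant term. It remains to show that $\mu^*\colon H^q(BN(m+n))\to S^q$ is bijective when $m\ge2q+2$ and $n>q$.

Let $U(n)$ act on $Z=\UFl_{m+n}$ through the last $n$ coordinates. The subspace $\UFl_m\subset Z$ consists of the sets of lines that include the last $n$ coordinate axes, so $N(n)$ fixes it pointwise. Consider the natural maps
\[
\UFl_m\times BT(n)=(\UFl_m)_{hT(n)}\xrightarrow{\ \iota\ }Z_{hT(n)}\xrightarrow{\ \pi\ }Z_{hU(n)}\xrightarrow{\ \sigma\ }Z_{hU(m+n)}=BN(m+n).
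\]
Their composite is homotopic to $\mu$. Indeed, $\sigma\pi$ classifies the principal $N(m+n)$-bundle $U(m+n)_{hT(n)}\to Z_{hT(n)}$, and its restriction along $\iota$ reduces to the principal $(N(m)\times T(n))$-bundle $(U(m)\times T(n))_{hT(n)}=U(m)\times ET(n)$.

The fiber of $\sigma$ is the Stiefel manifold $U(m+n)/U(n)$, which is $(n-1)$-connected. So $\sigma^*$ is bijective in dimension $q$. The map $\iota$ is a map of bundles over $BT(n)$, and it is $(q+1)$-acyclic on fibers by Proposition~\ref{prop:stability}. It is therefore $(q+1)$-acyclic, and $\iota^*$ is also bijective in dimension $q$.

The map $\pi$ is the flag bundle of a vector bundle of rank $n$. By the projective bundle theorem, $H^*(Z_{hT(n)})$ is a free module over $H^*(Z_{hU(n)})$ on the monomials $x^\alpha$ with $0\le\alpha_i\le n-i$. The same monomials form a basis of the polynomial ring over the symmetric polynomials. Moreover, $\psi=(\pi\iota)^*$ takes values in $S$, because $\pi\iota$ factors through $(\UFl_m)_{hN(n)}=\UFl_m\times BN(n)$. Thus $\iota^*$ is the map
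\[
\bigoplus_\alpha H^*(Z_{hU(n)})\,x^\alpha\longrightarrow\bigoplus_\alpha S\,x^\alpha,\qquad y\,x^\alpha\longmapsto\psi(y)\,x^\alpha.
\]
This direct sum is bijective in dimension $q$, hence so is its summand with $\alpha=0$, which is $\psi$. So is $\mu^*=\psi\sigma^*$.
\end{proof}

Setting the variables $e_k$ equal to zero gives the main theorem.

\begin{corollary}\label{cor:main}
For every nonzero commutative ring $R$, the sequence $f^*(c_1),f^*(c_2),\dots$ is regular, and $j^*$ induces an isomorphism of algebras
\[
\frac{H^*(BN(\infty);R)}{(f^*(c_1),f^*(c_2),\dots)}\cong H^*(\UFl_\infty(\C);R).
\]
\end{corollary}

In particular $H^*(\UFl_\infty(\C);\Q)=\Q$, since the Chern classes generate $H^*(BN(n);\Q)=\Q[x_1,\dots,x_n]^{\Sigma_n}$. We also recover the generators found in \cite{GJ}.

\begin{corollary}\label{cor:generators}
Let $A^0\subset H^*(BN(\infty);\F_p)$ be the subalgebra generated by the classes $b\odot1_\infty$ with $b$ basic of rank zero. Then $j^*\colon A^0\to H^*(\UFl_\infty(\C);\F_p)$ is an isomorphism. For $p=2$, this is a polynomial algebra on these classes.
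\end{corollary}

\begin{proof}
Let $b$ have rank zero and width $l$. Restrict $b\odot1_{m+n-l}$ to $N(m)\times T(n)$ by the double coset formula. A term that assigns one of the last $n$ coordinates to $b$ vanishes, because $b_0$ restricts to zero on $\Sigma_{l-1}$. The remaining term is $(b\odot1_{m-l})\times1$. Hence $\Phi=j^*$ on $A^0$, and $j^*$ is injective there.

By Theorem~\ref{thm:splitting}, the indecomposables of $H^*(BN(\infty))$ are the direct sum of those of $H^*(\UFl_\infty)$ and one line in each positive even dimension. By Theorem~\ref{thm:blocks}, they are spanned by the stabilized basic blocks. Those of rank zero lie in the first summand. The others come from $c_{[p^k]}^a$ with $p\nmid a$, and there is exactly one of these in each positive even dimension. Counting dimensions, the blocks of rank zero span the first summand. So $j^*|_{A^0}$ is surjective.
\end{proof}

\begin{remark}
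In \cite[\S4.1]{GJ} these generators are said to be free at every prime. For odd $p$ that assertion needs a correction. The Hopf ring generator $\beta\in H^{2(p^2-p-1)}(B\Sigma_{p^2};\F_p)$ of \cite{Guerra} is a basic block of rank zero and has square zero. The $p$-th power of an even-dimensional class is given by a Steenrod operation, so it commutes with transfers. Thus $(\beta\odot1_\infty)^p=\beta^p\odot1_\infty=0$. Corollary~\ref{cor:generators} says that the generators satisfy exactly the relations that they already satisfy in $H^*(BN(\infty);\F_p)$.
\end{remark}

\subsection{The real case}

Now $G(n)=O(n)$ and $N(n)=\B_n$.

\subsubsection{Mod $2$ cohomology}

Let $w_*$ be the total Stiefel--Whitney class.

\begin{theorem}\label{thm:real2}
With coefficients in $\F_2$, the following statements hold.
\begin{enumerate}
\item For $n\le\infty$, and with $\underline a$ as in Theorem~\ref{thm:pullback},
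\[
f_n^*(w_*)=\sum_{\underline a}w_{[a_0]}\odot\Big(\bigodot_{i\ge1}\gamma_{i,a_i}\Big)\odot1_{n-\sum_{i\ge0}a_i2^i}.
\]
\item There is an isomorphism $H^*(B\B_\infty)\cong H^*(\UFl_\infty(\R))[e_1,e_2,\dots]$ sending $f^*(w_k)$ to $e_k$. The $f^*(w_k)$ form a regular sequence, and $j^*$ induces an isomorphism
\[
\frac{H^*(B\B_\infty)}{(f^*(w_1),f^*(w_2),\dots)}\cong H^*(\UFl_\infty(\R)).
\]
\item This algebra is polynomial on the classes $j^*(b\odot1_\infty)$ with $b$ basic of rank zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The representation $\R^{2^k}$ of $\widetilde V_k$ is a sum of real lines with first Stiefel--Whitney classes $w+v$, for $v\in W_k$. The proof of Theorem~\ref{thm:pullback} applies with $\epsilon=1$ and $w$ in place of $c$.

(2) Repeat the construction of $\Phi$ and the proof of Theorem~\ref{thm:splitting}, with $O(n)$ in place of $U(n)$ and with the $x_i$ in dimension $1$. The three inputs remain valid. The manifold $O(m+n)/O(n)$ is $(n-1)$-connected. A map of bundles that is $(q+1)$-acyclic on fibers is $(q+1)$-acyclic, whatever the monodromy. The projective bundle theorem holds for real vector bundles with coefficients in $\F_2$.

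(3) The proof of Corollary~\ref{cor:generators} applies. In each positive dimension there is now exactly one $e_k$, and exactly one block $w_{[2^k]}^a$ with $a$ odd.
\end{proof}

\subsubsection{Cohomology at odd primes}

Let $p>2$ and $\kappa=(p-1)/2$. By \eqref{eq:away}, we may identify $H^*(B\B_\infty^+;\F_p)$ with $A=H^*(B\Sigma_\infty;\F_p)$. With the sign convention of \cite{GJ}, the $k$-th Pontrjagin class is the class $c_{2k}$ of the complexification. Let $y_k\in A^{4k}$ be its pullback along $B\B_\infty^+\to BSO(\infty)$.

\begin{theorem}\label{thm:realp}
With coefficients in $\F_p$, the following statements hold.
\begin{enumerate}
\item We have $1+y_1+y_2+\dots=\sum\big(\bigodot_{i\ge1}\gamma_{i,a_i}\big)\odot1_\infty$, summed over the finitely supported sequences $(a_1,a_2,\dots)$, and likewise for finite $n$.
\item We have $y_k=0$ if $\kappa\nmid k$, and the sequence $y_\kappa,y_{2\kappa},\dots$ is regular in $A$.
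\item There is an isomorphism of algebras
\[
H^*(\UFl_\infty(\R))\cong\Lambda(z_{4k-1}:\kappa\nmid k)\otimes\frac{A}{(y_1,y_2,\dots)},
\]
where the exterior generators are indexed by their dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The class $y_k$ is defined on $B\B_\infty$, and the inverse of the first isomorphism in \eqref{eq:away} is restriction to the permutation matrices. So $y_k$ is the class $c_{2k}$ of the complex permutation representation. Now restrict Theorem~\ref{thm:pullback} to $\Sigma_n$. This commutes with $\odot$ and kills $c_{[a]}$ for $a>0$. The remaining terms have dimension divisible by $2(p-1)=4\kappa$. This proves (1), and also the vanishing in (2).

(2) On $(\Z/p)^r\subset\Sigma_{pr}$, the permutation representation has total Chern class
\[
\prod_{i=1}^r\prod_{\lambda\in\F_p}(1+\lambda t_i)=\prod_{i=1}^r(1-t_i^{p-1}),
\]
where the $t_i$ are the polynomial generators of dimension $2$. So $y_\kappa,\dots,y_{r\kappa}$ are algebraically independent for every $r$. Block sum makes $A$ a connected graded Hopf algebra, and the polynomial ring $\F_p[y_\kappa,y_{2\kappa},\dots]$ is a Hopf subalgebra by the Whitney sum formula. A connected graded Hopf algebra over a field is a free module over any Hopf subalgebra \cite[Theorem 4.4]{MM}. Regularity follows.

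(3) This step is the same as in \cite{GJ}. The Serre spectral sequence of the principal fibration $SO(\infty)\to\UFl_\infty(\R)\to B\B_\infty^+$ has $E_2=A\otimes\Lambda(z_3,z_7,\dots)$. By comparison with the universal bundle, $z_{4k-1}$ transgresses to $y_k$. By (2), $y_k$ is zero if $\kappa\nmid k$, and is a nonzerodivisor modulo $y_1,\dots,y_{k-1}$ otherwise. Induction on $k$ gives
\[
E_{4k+1}=\frac{A}{(y_1,\dots,y_k)}\otimes\Lambda(z_{4i-1}:i>k\text{ or }\kappa\nmid i),
\]
so $E_\infty$ is the algebra in the statement. Lift the surviving classes $z_{4k-1}$ to $H^*(\UFl_\infty(\R))$. The lifts have odd dimension, so they anticommute and have square zero. Together with the edge homomorphism, they define an algebra map from the stated tensor product to $H^*(\UFl_\infty(\R))$. This map is an isomorphism on associated graded algebras, hence an isomorphism.
\end{proof}

\subsubsection{Rational cohomology}

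The groups $\B_n^+$ are finite, so over $\Q$ the last spectral sequence is concentrated in the column of the fiber. Hence $H^*(\UFl_\infty(\R);\Q)\cong\Lambda(z_3,z_7,\dots)$.

\subsection{Poincar\'e series}

Write $\Pi_Y(t)$ for the Poincar\'e series of a space $Y$. Theorems~\ref{thm:splitting} and~\ref{thm:real2} give
\[
\Pi_{\UFl_\infty(\C)}(t)=\Pi_{BN(\infty)}(t)\prod_{k\ge1}(1-t^{2k}),\qquad
\Pi_{\UFl_\infty(\R)}(t)=\Pi_{B\B_\infty}(t)\prod_{k\ge1}(1-t^k),
\]
the first over any field and the second over $\F_2$. The first product should replace the factor $1-\sum_kt^{2k}$ printed in \cite[\S4.3]{GJ}.

\end{document}
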